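\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcs}{\mathcal{S}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\title[Water waves by contraction]{Existence and regularity of periodic water waves with constant vorticity by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Constantin and Varvaruca on steady periodic gravity waves with constant vorticity. An explicit substitution reduces the existence of small waves to a polynomial fixed-point equation in an algebra of Fourier series, and the norm of that algebra yields the analyticity and the shape of the profile. A second contraction shows that every $C^{1,\alpha}$ free surface without stagnation points is real-analytic. No singular integrals, commutator estimates or bifurcation theorems appear.
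\end{abstract}

\maketitle

{\small\noindent{\it Keywords and Phrases}: water waves, constant vorticity, conformal mapping, Wiener algebra.}

\section{Introduction}

Consider a periodic wave on water of constant vorticity $\gamma$, seen from a frame that travels with it. The water fills the region $\Om$ of the $(X,Y)$-plane between the bed $\mcb=\{Y=0\}$ and a simple curve $\mcs$ in the half-plane $Y>0$. The curve has a parametrization with $X(t+L)=X(t)+L$ and $Y(t+L)=Y(t)$, where $L=2\pi/k$ and $k>0$. We call such a region \emph{strip-like}. The unknowns are $\Om$ and a stream function $\psi$, of period $L$ in $X$, such that
\begin{subequations}\label{fb}
\begin{gather}
\Delta\psi=-\gamma\ \text{ in }\Om,\qquad \psi=-m\ \text{ on }\mcb,\qquad \psi=0\ \text{ on }\mcs,\label{dir}\\
|\nabla\psi|^2+2gY=Q\ \text{ on }\mcs.\label{ber}
\end{gather}
\end{subequations}
The velocity is $(\psi_Y,-\psi_X)$, and the constants are gravity $g>0$, the relative mass flux $m$ and the Bernoulli constant $Q$. A solution is \emph{of class $C^{1,\alpha}$}, where $0<\alpha<1$, if $\mcs$ is a regular $C^{1,\alpha}$ curve and $\psi\in C^\infty(\Om)\cap C^{1,\alpha}(\overline\Om)$.

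When $\gamma\ne0$ the surface may overhang, and the fluid may contain \emph{stagnation points}, where $\nabla\psi=0$. Both are excluded in the existence theory of Constantin and Strauss \cite{CS}. Wahl\'en \cite{W} first constructed small waves with stagnation points. Constantin and Varvaruca \cite{CV} then showed that \eqref{fb} is equivalent to an equation for a function of one variable, that its solutions are smooth if the surface has no stagnation point, and that small waves bifurcate from laminar flows for every vorticity, depth and period. These are Theorems 2.2, 4.1 and 5.2 of \cite{CV}, in the numbering of the arXiv version.

We prove all three in full, in Sections 2, 3 and 4. Our chief concern is the existence theorem. Its proof in \cite{CV} draws on Privalov's theorem, a kernel representation of the Hilbert transform for a strip, the Crandall--Rabinowitz theorem \cite{CR} and the Darboux--Picard theorem, and the regularity theory there rests on a commutator estimate in H\"older spaces. Here one substitution turns the equation into
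\[
f=f_*+sP(s,f),
\]
where $s$ is the amplitude and $P$ is a polynomial on an algebra of Fourier series with exponentially decaying coefficients. The contraction principle solves this. The surface is then analytic by construction, while the injectivity of the conformal map and the monotonicity of the profile take one inequality each. From the earlier sections this proof needs only the notation and the chain-rule computation in Lemma \ref{pull}. For waves of any size, Section 3 replaces the commutator estimate and the bootstrap by a scalar differential equation for the elevation. In Section 2 the gain is more modest: we keep the change of variables of \cite{CV} and shorten the construction of the conformal map, which is in Appendix A.

We close with the origin of these ideas. The equation and the parameters $\la,\mu$ below are those of \cite{CV}. Expansion in the amplitude goes back to Stokes, and was justified for $\gamma=0$ by Nekrasov, Levi-Civita \cite{LC} and Struik \cite{St}. Division by the amplitude also underlies \cite{CR}. Later constructions for constant vorticity, such as \cite{CSV,HHY}, apply \cite{CR} in H\"older spaces. Spaces of analytic functions are used in \cite{BMV,BBMM}, but in physical variables, where one must first prove that the Dirichlet--Neumann operator depends analytically on the domain. The closest work to Section 4 is that of Cadiot and Haziot \cite{CH}. They pose the conformal problem in the unweighted Wiener algebra, rescale it at the bifurcation point and, for particular physical parameters, follow the branch to overhanging waves with computer assistance. Smoothness and shape are verified there separately. What we add is the explicit substitution and the exponential weight, which together give the whole local theorem for all parameters. The method of Section 3 is due to Lewy \cite{Le}. Remark 4.3 of \cite{CV} reports, without details, that a referee had a proof of this kind, so we claim no priority for it. That remark also obtains analyticity from $C^{2,\alpha}$ regularity by means of \cite{KNS}.

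\section{Reformulation in a strip}

For $d>0$ let $\mcr_d=\{z=x+iy:-d<y<0\}$. We write $C^{1,\alpha}_{2\pi}$ for the real $2\pi$-periodic functions of class $C^{1,\alpha}$, and $[w]$ for the mean of $w$. The \emph{harmonic extension} of $w\in C^{1,\alpha}_{2\pi}$ is the periodic harmonic function $W$ in $\mcr_d$ equal to $w$ on $y=0$ and to $0$ on $y=-d$. By classical regularity for the Dirichlet problem \cite[\S8.11]{GT}, the map $w\mapsto W$ is bounded into $C^{1,\alpha}(\overline{\mcr_d})$. (The existence proof will not need this fact.) The extensions of $1$ and of $e^{inx}$, $n\neq0$, are
\begin{equation}\label{ext}
\frac{y+d}{d}\qquad\text{and}\qquad\frac{\sinh n(y+d)}{\sinh nd}\,e^{inx}.
\end{equation}
Thus the Dirichlet--Neumann operator $\mcg_dw=W_y(\cdot,0)$ satisfies
\[
\mcg_d1=1/d,\qquad \mcg_de^{inx}=n\coth(nd)\,e^{inx}.
\]
If $[w]=0$, the Hilbert transform $\mcc_dw$ is the primitive of $\mcg_dw$ with mean zero.

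A \emph{chart of depth $h$} for a strip-like domain $\Om$ is a conformal map $Z$ of $\mcr_{kh}$ onto $\Om$ which satisfies $Z(z+2\pi)=Z(z)+L$ and extends to a homeomorphism of the closures, taking the top line to $\mcs$ and the bottom line to $\mcb$. Charts exist for exactly one $h>0$ (see Appendix A), called the \emph{conformal mean depth} of $\Om$.

The problem introduced in \cite{CV} is to find $h>0$ and $v\in C^{1,\alpha}_{2\pi}$ with
\begin{subequations}\label{eq}
\begin{gather}
\Big\{\frac m{kh}+\gamma\big(\mcg_{kh}(v^2/2)-v\,\mcg_{kh}v\big)\Big\}^2=(Q-2gv)\big(v'^2+(\mcg_{kh}v)^2\big),\label{e0}\\
[v]=h,\label{e1}\\
v>0,\quad\text{and}\quad x\mapsto\big(x/k+\mcc_{kh}(v-h)(x),\,v(x)\big)\text{ is injective on }\R,\label{e2}\\
v'^2+(\mcg_{kh}v)^2\ne0\quad\text{everywhere}.\label{e3}
\end{gather}
\end{subequations}

\begin{theorem}\label{refor}
If $(\Om,\psi)$ is a solution of \eqref{fb} of class $C^{1,\alpha}$, with conformal mean depth $h$, then
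\begin{equation}\label{par}
\mcs=\big\{\big(a+x/k+\mcc_{kh}(v-h)(x),\,v(x)\big):x\in\R\big\}
\end{equation}
for some $a\in\R$ and some solution $v\in C^{1,\alpha}_{2\pi}$ of \eqref{eq}. Conversely, if $h>0$ and $v\in C^{1,\alpha}_{2\pi}$ satisfy \eqref{eq}, then for each $a\in\R$ the curve \eqref{par} is the free surface of a solution of \eqref{fb} of class $C^{1,\alpha}$.
\end{theorem}

Multiplying $X,Y,\psi,v,h,m$ by $k$ and dividing $g,\gamma$ by $k$ reduces both problems to the case $k=1$, and leaves velocities unchanged. \emph{In all proofs we take $k=1$ and write $\mcg=\mcg_h$.}

Given $h>0$ and $v\in C^{1,\alpha}_{2\pi}$, let $V$ and $\zeta$ be the harmonic extensions to $\mcr_h$ of $v$ and $m+\gamma v^2/2$. Choose $U$ so that $Z=U+iV$ is holomorphic, and put
\[
\xi=\zeta-m-\gamma V^2/2.
\]
Since $Z'=V_y+iV_x$, we have $Z\in C^{1,\alpha}(\overline{\mcr_h})$. On $y=0$,
\begin{equation}\label{top}
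Z'=\mcg v+iv',\qquad \xi=0,\qquad \xi_y=\frac mh+\gamma\big(\mcg(v^2/2)-v\,\mcg v\big).
\end{equation}
Integrating the first relation, and using the periodicity of $Z'$, we get
\begin{equation}\label{per}
U(x,0)=a+\frac{[v]}hx+\mcc_h(v-[v])(x),\qquad Z(z+2\pi)=Z(z)+2\pi\frac{[v]}h,
\end{equation}
where $a$ is the free constant in $U$.

\begin{lemma}\label{pull}
Let $Z$ be a chart for $\Om$, and let \eqref{e3} hold. Then $\psi=\xi\circ Z^{-1}$ is the unique periodic solution of \eqref{dir}. It lies in $C^{1,\alpha}(\overline\Om)$, and it satisfies \eqref{ber} if and only if \eqref{e0} holds.
\end{lemma}

\begin{proof}
Hopf's lemma gives $V_y>0$ on the bottom line. Hence $Z'\neq0$ on $\overline{\mcr_h}$, and $Z^{-1}$ and $\psi$ are of class $C^{1,\alpha}$. We have $\Delta\xi=-\gamma|Z'|^2$, with $\xi=-m$ on the bottom and $\xi=0$ on the top. This is \eqref{dir}, whose periodic solution is unique by the maximum principle. Finally, $|\nabla\psi|^2\circ Z=\xi_y^2/|Z'|^2$ on the top, so \eqref{top} turns \eqref{ber} into \eqref{e0}.
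\end{proof}

\begin{proof}[Proof of Theorem \ref{refor}]
Given $(\Om,\psi)$, Appendix A provides a chart $Z$ which is $C^{1,\alpha}$ up to the top line, with $Z'\ne0$ there. Its imaginary part is the harmonic extension of $v=\operatorname{Im}Z|_{y=0}$. So \eqref{per} gives \eqref{e1} and \eqref{par}, the properties of $Z$ give \eqref{e2} and \eqref{e3}, and Lemma \ref{pull} gives \eqref{e0}.

Conversely, let \eqref{eq} hold. Then \eqref{par} is a simple regular $C^{1,\alpha}$ curve, which bounds with $\mcb$ a strip-like domain $\Om$. By Lemma \ref{pull} it suffices to show that $Z$ is a chart for $\Om$. By \eqref{per}, $Z(z)-z$ is periodic and hence bounded, and $Z$ maps the top line bijectively onto $\mcs$. It maps the bottom line bijectively onto $\mcb$, because $V>0$ in $\mcr_h$ and so $U_x=V_y>0$ on that line.

Let $p\notin\mcb\cup\mcs$. As $z$ runs along either line from left to right, $\arg(Z(z)-p)$ changes by an odd multiple of $\pi$ which is locally constant in $p$. Taking $|\operatorname{Im}p|$ large, we see that the change is $\pi$ for $p$ on the upper side of the image curve and $-\pi$ for $p$ on its lower side. Along the segments $x=\pm R$ the change tends to $0$ as $R\to\infty$. By the argument principle, $Z$ takes the value $p$ in $\mcr_h$ once if $p\in\Om$, and never if $p\notin\overline\Om$. The open set $Z(\mcr_h)$ therefore misses $\mcb\cup\mcs$ too. Thus $Z:\overline{\mcr_h}\to\overline\Om$ is a proper continuous bijection, hence a homeomorphism.
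\end{proof}

\section{Regularity}

\begin{theorem}\label{reg}
Let $h>0$ and $v\in C^{1,\alpha}_{2\pi}$ satisfy \eqref{eq}, with $Q-2gv>0$ everywhere. Then $v$ is real-analytic, and in particular of class $C^\infty$.
\end{theorem}

\begin{remark}
The Fourier coefficients of $v$ and $v^2$ then decay exponentially, so $Z$ and $\xi$ continue analytically across $y=0$ by \eqref{ext}. Hence, if a solution of \eqref{fb} of class $C^{1,\alpha}$ has no stagnation point on $\mcs$, then $\mcs$ is a real-analytic curve and $\psi$ continues analytically across it.
\end{remark}

\begin{proof}[Proof of Theorem \ref{reg}]
The functions $Z'$ and $\Phi=\zeta_y+i\zeta_x$ are holomorphic in $\mcr_h$ and continuous on its closure. On the top line, where $\xi_x=0$,
\[
\xi_y=\Phi-\gamma vZ',\qquad |Z'|^2=Z'(Z'-2iv').
\]
Equation \eqref{e0} says that $\xi_y^2=(Q-2gv)|Z'|^2$. Solving for $v'$ gives
\begin{equation}\label{ode}
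v'(x)=H(x,v(x)),\qquad
H(z,q)=\frac1{2i}\left\{Z'(z)-\frac{\big(\Phi(z)-\gamma qZ'(z)\big)^2}{(Q-2gq)\,Z'(z)}\right\}.
\end{equation}

Fix $x_0\in\R$, and let
\[
D_r=\{z:|z-x_0|\le r,\ y\le0\},\qquad E=\{q\in\mathbb C:|q-v(x_0)|\le\rho\}.
\]
By \eqref{e3} and the hypothesis, we can choose $\rho\in(0,h)$ so that the denominator in \eqref{ode} has no zero on $D_\rho\times E$. Let $M$ bound $|H|$ and $|\partial H/\partial q|$ there. Take $r\in(0,\rho]$ such that $Mr\le\min\{\rho,1/2\}$ and $v$ maps $I=[x_0-r,x_0+r]$ into $E$.

The continuous functions $\varphi:D_r\to E$ that are holomorphic in the interior form a complete metric space under the uniform distance. The map that sends $\varphi$ to
\[
z\mapsto v(x_0)+\int_{x_0}^zH(t,\varphi(t))\,dt,
\]
with integration along the segment, is a contraction of this space into itself. On $I$, its fixed point $\varphi$ solves the same Lipschitz initial-value problem as $v$, so $\varphi=v$ there. In particular $\varphi$ is real on $I$. By Schwarz reflection it extends holomorphically to the disc $|z-x_0|<r$, and so $v$ is real-analytic near $x_0$.
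\end{proof}

\section{Local bifurcation}

We seek even solutions of \eqref{eq}, again computing with $k=1$. Put
\begin{equation}\label{param}
v=h+w,\quad [w]=0,\qquad \la=\frac mh-\frac{\gamma h}2,\qquad \mu=Q-2gh-\la^2,
\end{equation}
and introduce the quadratic expressions
\[
K=\mcg(w^2/2)-w\,\mcg w,\qquad J=w'^2+(\mcg w)^2.
\]
Since $\mcg h=1$, equation \eqref{e0} becomes
\[
\big(\la+\gamma(K-w)\big)^2=(\la^2+\mu-2gw)(1+2\mcg w+J).
\]
Collecting on the left the terms that are linear in $(\mu,w)$, we obtain
\begin{equation}\label{LN}
\mu+\mcl_\la w=N,
\end{equation}
where
\begin{align*}
\mcl_\la&=2(\la^2\mcg+\gamma\la-g),\\
N&=2\gamma\la K+\gamma^2(K-w)^2-\la^2J+(2gw-\mu)(2\mcg w+J).
\end{align*}
The condition $\mcl_\la\cos x=0$ is the dispersion relation. For general $k$ it reads $k\coth(kh)\la^2+\gamma\la-g=0$. Its roots, and the corresponding fluxes, are
\begin{equation}\label{disp}
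\begin{aligned}
\la_\pm&=-\frac{\gamma\tanh kh}{2k}\pm\sqrt{\frac{\gamma^2\tanh^2kh}{4k^2}+\frac{g\tanh kh}k},\\
m_\pm&=h\la_\pm+\frac{\gamma h^2}2.
\end{aligned}
\end{equation}
Note that $\la_-<0<\la_+$.

Let $A$ be the Banach space of functions $u=\sum_{n\in\mathbb Z}\hat u_ne^{inx}$ with
\[
\|u\|=\sum_{n\in\mathbb Z}e^{|n|}|\hat u_n|<\infty.
\]
Its elements are real-analytic, and $\|u_1u_2\|\le\|u_1\|\|u_2\|$ because $e^{|n+j|}\le e^{|n|}e^{|j|}$. Let $A_e$ be the closed real subspace of real even functions $f=\sum_{n\ge0}f_n\cos nx$; for these, $\|f\|=\sum e^n|f_n|$. The numbers $\om_n=n\coth nh$, $n\geq1$, increase strictly and satisfy $n\le\om_n\le n+1/h$. In particular
\begin{equation}\label{Gb}
\|\mcg u\|\le\|u'\|+\|u\|/h.
\end{equation}

\begin{theorem}\label{bif}
Let $h>0$, $k>0$ and $\gamma\in\R$.

{\rm(i)} For each $m\in\R$ there is a laminar flow with flat surface $Y=h$, vorticity $\gamma$ and flux $m$. Its horizontal velocity at the surface is $\la_\pm$ if and only if $m=m_\pm$.

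{\rm(ii)} For each sign there are $\varepsilon>0$ and a continuous curve of solutions $(m(s),Q(s),v(s))\in\R^2\times A_e$ of \eqref{eq}, $|s|<\varepsilon$, with
\[
m(0)=m_\pm,\qquad Q(0)=2gh+\la_\pm^2,\qquad v(s)=h+s\cos x+O(s^2).
\]
For $s\ne0$ these give solutions of \eqref{fb} of minimal period $2\pi/k$ and conformal mean depth $h$. The free surface is the graph of a real-analytic function. It has one crest and one trough in each period, is strictly monotone between them, and is symmetric about every crest line.
\end{theorem}

\begin{proof}
For a flat surface $Y=h$ the solution of \eqref{dir} is $\psi=\la(Y-h)-\gamma(Y-h)^2/2$, with $\la$ as in \eqref{param}. Its surface velocity is $\la$, and \eqref{ber} holds with $Q=2gh+\la^2$. This proves (i). We prove (ii) in three steps.

\smallskip
\emph{Step 1: solving the equation.} Fix the sign, and set
\[
c_1=2\om_1(\la_\pm-\la_\mp),\qquad c_n=2\la_\pm^2(\om_n-\om_1)\quad(n\ge2).
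\]
Then $c_1\ne0$ and $\inf_{n\ge2}c_n/n>0$. By the dispersion relation,
\begin{equation}\label{diag}
\begin{aligned}
\mcl_\la\cos x&=2\om_1(\la-\la_+)(\la-\la_-)\cos x,\\
\mcl_{\la_\pm}\cos nx&=c_n\cos nx\qquad(n\ge2).
\end{aligned}
\end{equation}
We express all the unknowns through one function $f=\sum_{n\geq0}f_n\cos nx\in A_e$:
\begin{equation}\label{sub}
\mu=s^2f_0,\quad \la=\la_\pm+s\frac{f_1}{c_1},\quad w=s\cos x+s^2\chi,\quad \chi=\sum_{n\ge2}\frac{f_n}{c_n}\cos nx.
\end{equation}

Call a function of $(s,f)$ a \emph{polynomial} if it is a finite sum of terms $s^jB(f,\dots,f)$, where each $B$ is a bounded multilinear map into $A$ or a constant. Polynomials are bounded and Lipschitz on bounded sets. The linear maps $f\mapsto\chi$ and $f\mapsto\chi'$ are bounded into $A$. By the product inequality and \eqref{Gb}, it follows that $w$, $w'$, $\mcg w$ and $\mcg(w^2/2)$ are polynomials. Hence so are both sides of \eqref{LN}, and these take values in $A_e$.

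Now sort by powers of $s$. By \eqref{diag}, the left side of \eqref{LN} is $s^2f$ plus terms divisible by $s^3$. Every term of $N$ is at least quadratic in $(\mu,w)$. So $N$ is $s^2f_*$ plus terms divisible by $s^3$, where $f_*\in A_e$ arises from $\la_\pm$ and $\cos x$ alone and does not depend on $f$. For $s\neq0$, equation \eqref{LN} is therefore equivalent to
\begin{equation}\label{fix}
f=f_*+sP(s,f),
\end{equation}
with $P$ a polynomial with values in $A_e$. For all small $|s|$, the right side maps the ball $\|f-f_*\|\le1$ into itself with Lipschitz constant at most $1/2$. It thus has a fixed point $f(s)$. The iterates starting from $f_*$ are polynomials in $s$ and converge uniformly, so $f(s)$ is continuous. Now \eqref{sub} and \eqref{param} give a curve of solutions of \eqref{e0} and \eqref{e1}, with the stated behaviour at $s=0$.

\smallskip
\emph{Step 2: the flow.} Write $w=\sum_{n\ge1}w_n\cos nx$. Since $v,v^2\in A$, the series for $V$ and $\zeta$ given by \eqref{ext} converge in the strip $|y+h|<h+1$, which contains $\overline{\mcr_h}$. In that strip we may take
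\[
Z(z)=z+ih+\sum_{n\ge1}w_n\frac{\sin n(z+ih)}{\sinh nh},
\]
and we have $|\cos n(z+ih)|\le e^n\cosh nh$. For small $|s|$, therefore, $v>0$ and
\[
|Z'-1|\le\sum_{n\ge1}e^n\om_n|w_n|=\|\mcg w\|\le\tfrac12.
\]
Integration along segments gives $|Z(z_1)-Z(z_2)|\ge|z_1-z_2|/2$. Also $U_x\ge1/2$, so $Z$ maps the line $y=-h$ onto $\mcb$ and the line $y=0$ onto the graph $\mcs$ of a positive real-analytic function. The domain $Z(\mcr_h)$ has boundary $\mcb\cup\mcs$, so it is the region between these curves. Thus $Z$ is a chart of depth $h$, and \eqref{e2} and \eqref{e3} hold. By Lemma \ref{pull}, $\psi=\xi\circ Z^{-1}$ solves \eqref{fb}.

\smallskip
\emph{Step 3: the profile.} As $v$ is even and $U(x,0)-x$ is odd, and both are periodic, $\mcs$ is symmetric about each line $X=j\pi$, $j\in\mathbb Z$. For $0<x<\pi$, the inequalities $|\sin nx|\le n\sin x$ and $n^2\le e^n$ give
\[
|w'(x)+s\sin x|\le s^2\|\chi\|\sin x.
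\]
Hence $sw'<0$ on $(0,\pi)$ for small $s\neq0$. Crests and troughs thus alternate on the lines $X=j\pi$, and the profile is strictly monotone between them.
\end{proof}

The two remarks below are not needed for the theorem. They recover further information found in Section 5 of \cite{CV}.

\begin{remark}
The laminar flow at $s=0$ has horizontal velocity $\la_\pm+\gamma(h-Y)$. If $\la_\pm(\la_\pm+\gamma h)<0$, then for small $s$ the function $\psi_Y$ still changes sign on the line $X=0$, where $\psi_X=0$ by symmetry. These waves therefore contain stagnation points.
\end{remark}

\begin{remark}
The curve is analytic in $s$, since the iteration for \eqref{fix} also converges uniformly for small complex $s$. It is locally unique in the H\"older norm as well. Let $(\tilde\la,\tilde\mu,\tilde w)$ solve \eqref{LN}, with $\tilde w$ even and of mean zero, and with
$|\tilde\la-\la_\pm|+|\tilde\mu|+\|\tilde w\|_{C^{1,\alpha}}\le\delta$.
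Let $s$ be the coefficient of $\cos x$ in $\tilde w$, let $(\la,\mu,w)$ be our solution for this $s$, and put
\[
D=|\tilde\mu-\mu|+|s(\tilde\la-\la)|+\|\tilde w-w\|_{H^1}.
\]
For both solutions, $\mu$, $w$, $w'$, $\mcg w$ and $K$ are uniformly $O(\delta)$, and $\mcg$ is bounded from $H^1$ to $L^2$. Changing first $(\tilde\mu,\tilde w)$ to $(\mu,w)$ and then $\tilde\la$ to $\la$ therefore alters $N$ by $O(\delta D)$ in $L^2$. Subtracting the two equations and using \eqref{diag}, we find
\[
(\tilde\mu-\mu)+c_1s(\tilde\la-\la)\cos x+\mcl_{\la_\pm}(\tilde w-w)=O(\delta D)\quad\text{in }L^2.
\]
Since $\tilde w-w$ contains only the modes $n\ge2$, Parseval's identity bounds the norm of the left side below by a fixed positive multiple of $D$. So $D=0$ for small $\delta$, and the given solution is either laminar or on our curve.
\end{remark}

\appendix

\section{Charts for strip-like domains}

We use two classical theorems \cite[Chapter 2 and Theorems 3.5, 3.6]{Po}. By Riemann and Carath\'eodory, a disc can be mapped conformally onto any Jordan domain in the sphere by a map that extends to a homeomorphism of the closures, and the images of two boundary points can be prescribed. By Kellogg and Warschawski, this map is locally $C^{1,\alpha}$, with nonzero derivative, up to any open boundary arc whose image is a regular $C^{1,\alpha}$ arc in the plane.

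Let $\Om$ be strip-like with period $2\pi$. For small $c>0$, the map $z\mapsto e^{cz}$ is injective on $\overline\Om$. It takes $\Om$ to a Jordan domain in the sphere, and the two ends of $\Om$ to $0$ and $\infty$. Likewise $z\mapsto e^{\pi(z+i)}$ takes $\mcr_1$ to the upper half-plane. So there is a conformal map $Z_1$ of $\mcr_1$ onto $\Om$ which is a homeomorphism of the closures and preserves each end. Since it preserves orientation, it maps the bottom line increasingly onto $\mcb$, and the top line onto $\mcs$.

An automorphism of $\mcr_1$ that preserves each end is a real translation, because an automorphism of the half-plane fixing $0$ and $\infty$ is a dilation. Applied to $Z_1^{-1}(Z_1+2\pi)$, this gives
\[
Z_1(z+T)=Z_1(z)+2\pi
\]
for some real $T$, and $T>0$ since $Z_1$ increases along the bottom line. For the same reason, any chart of depth $h$ has the form $Z(z)=Z_1(z/h+b)$ with $b\in\R$. Such a map satisfies $Z(z+2\pi)=Z(z)+2\pi$ exactly when $h=2\pi/T$. Charts therefore exist for this $h$ and no other. If $\mcs$ is a regular $C^{1,\alpha}$ curve, the Kellogg--Warschawski theorem shows that $Z$ is $C^{1,\alpha}$ up to the top line, with $Z'\ne0$ there.

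\end{document}
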